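\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of convergence for the contact process\\
with two types of particles and priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two types of particles spread on $\Z$ as a supercritical contact process of finite
range. Type $1$ may displace type $2$ in $(-\infty,0]$, and type $2$ may displace
type $1$ in $[1,\infty)$. Pent\'on Machado proved that, from every initial
configuration, this process converges to a mixture of four invariant measures, in
one of which the types coexist. We give a short proof, valid for every range and
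every supercritical rate. Apart from duality and positive correlations, it uses one
classical fact about the one-type process: a finite extinction time has an
exponential tail.
\end{abstract}

\section{Introduction}

This note concerns the long-time behavior of a two-species version of the contact
process of Harris \cite{Harris}. Put $H_1=(-\infty,0]$ and $H_2=[1,\infty)$, and fix
a range $R\geq1$. Each site of $\Z$ is empty (state $0$) or holds a particle of type
$1$ or $2$. Let $n_i(x,\zeta)$ count the sites $y$ with $0<|x-y|\leq R$ and
$\zeta(y)=i$. For $i=1,2$, the transitions at $x$ are
\[
\begin{array}{rcll}
i&\to&0&\text{at rate }1,\\
0&\to&i&\text{at rate }\lambda\, n_i(x,\zeta),\\
3-i&\to&i&\text{at rate }\lambda\, n_i(x,\zeta)\one_{\{x\in H_i\}}.
\end{array}
\]
Thus type $i$ has priority in $H_i$. Forgetting the types gives the classic contact
process. We assume throughout that $\lambda$ exceeds its critical value
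$\lambda_c(R)$.

The model is a variant of the grass-bushes-trees process \cite{DSw}, and was studied
by Pent\'on Machado in \cite{PMmeta,PM}. Theorems \ref{T1} and \ref{T2} below are the
main results of \cite{PM}. The proof given there works with dependent oriented
percolation, through the Mountford--Sweet renormalization \cite{MS} and the
descendancy barriers of Andjel, Mountford, Pimentel and Valesin \cite{AMPV}. It
encloses a space-time region by four renormalized paths, and it also appeals to the
interface tightness theorem of \cite{AMPV}. These tools are needed there because, for
$R>1$, two infection paths can cross without meeting.

We use none of them. Instead, we compare the stationary contact process with the one
obtained by forbidding births between $H_1$ and $H_2$. The two differ at finitely many
sites, so from time to time they are equal. At such a time the priority rule dictates
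the type of every particle, and the past is forgotten. This gives both the coexistence
measure and convergence to it. The facts we need about the half-line are proved from
the extinction estimate \eqref{input} by a pigeonhole argument: many sets of linear
size in a window of linear size cannot be pairwise disjoint. The known proofs of
\eqref{input} use a block construction, but we need only its statement.

Several ideas are borrowed. From \cite{PM} we take the division into cases according
to which types keep visiting their own half-lines, the transport of types along paths
inside a half-line, and the device of emptying a box around the origin.
Lemma \ref{fill} follows Griffeath's approach to complete convergence \cite{Gr}.
Lemma \ref{pigeon} uses the square-root trick, familiar for instance from \cite{BG}.
The construction in Subsection \ref{S41} is a coupling from the past \cite{PW}.

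Section \ref{S2} fixes notation and states the theorems. Section \ref{S3} deals with
the classic process on a half-line. In Section \ref{S4} we construct the coexistence
measure and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S5}.

\section{Preliminaries and statements of the main results}\label{S2}

\noindent\textbf{Notation.} Spatial intervals are subsets of $\Z$. The positive
constants $c,C$ depend only on $\lambda$ and $R$, and may change from line to line.

\medskip
\noindent\textbf{The classic contact process.} We use the Harris construction on
$\Z\times\mathbb R$. It consists of independent Poisson processes of death marks, of
rate $1$ at each site, and of arrows, of rate $\lambda$ from $x$ to $y$ whenever
$0<|x-y|\leq R$. A \emph{path} moves forward in time, may jump along arrows, and
avoids death marks. We write $(x,s)\to(y,t)$ if a path joins these points, with only
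the marks in $(s,t]$ taken into account. We add ``inside $G$'' if the path stays in
$G\subset\Z$. The notations $(x,s)\to\infty$ and $-\infty\to(y,t)$ refer to paths of
infinite duration. Set
\[
\xi^A_t=\{y:A\times\{0\}\to(y,t)\},\qquad T=\inf\{t:\xi^{0}_t=\emptyset\}.
\]
The \emph{dual} of $(y,t)$ is the process $u\mapsto\{x:(x,t-u)\to(y,t)\}$. The law of
the construction is invariant under translations, under the reflection $x\mapsto1-x$,
and under reversal of time and arrows. The last invariance is \emph{duality}.

During any bounded time interval, $\Z$ splits almost surely into finite intervals with
no arrows between them. In particular $\xi^0_t$ is finite, so by K\"onig's lemma
$T=\infty$ is the same as $(0,0)\to\infty$. This event has positive probability, since
$\lambda>\lambda_c$. The one further property of the supercritical phase that we quote is
\begin{equation}\label{input}
\pr(t<T<\infty)\leq Ce^{-ct},\qquad t\geq0.
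\end{equation}
It goes back to Durrett and Griffeath \cite{DG} for $R=1$, whose results were carried
over to finite range by Durrett and Schonmann \cite{DS}. The textbook proof
\cite[Theorem I.2.30]{L99} is written for $R=1$ and works for every $R$; see
\cite[Section 2]{V} or \cite[Section 2]{MV} for the statement in our setting.

Let $\mathcal F_t$ be generated by the marks up to time $t$. For any event $\Gamma$ of
the construction, L\'evy's zero-one law gives $\pr(\Gamma\mid\mathcal F_t)\to\one_\Gamma$.
We use this as follows.
\begin{itemize}
\item[(L)] Suppose that $\beta>0$ and that, for all large $t$,
$\pr(\Gamma\mid\mathcal F_t)\geq\beta$ on an event $G_t\in\mathcal F_t$. Then
$\pr(G_t\setminus\Gamma)\to0$. If the bound holds at integer times, then $\Gamma$ occurs
almost surely on the event that $G_m$ occurs for infinitely many integers $m\geq0$.
\end{itemize}

Given $M$ and $\delta$, call the point $(x,s)$ \emph{$t$-regular} if
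\begin{itemize}
\item[(a)] no path from $(x,s)$ leaves $[x-Mt,x+Mt]$ by time $s+t$, and
\item[(b)] if $(x,s)$ is connected to some site at time $s+t$, then it is connected to
at least $\delta t$ such sites, and $(x,s)\to\infty$.
\end{itemize}

\begin{lemma}\label{regular}
There are $M\geq1$ and $\delta\in(0,1]$ such that, for all $t>0$, a given point fails
to be $t$-regular with probability at most $Ce^{-ct}$.
\end{lemma}

\begin{proof}
Consider the point $(0,0)$. A path violating (a) uses at least $m=\lceil Mt/R\rceil$
arrows. The expected number of chains of $m$ successive arrows from the origin within
time $t$ is $(2R\lambda t)^m/m!\leq(2eR^2\lambda/M)^m$. This is at most $e^{-t}$ if $M$
is large.

With probability $p=1/(1+2R\lambda)$, a given site sees a death mark before it sends an
arrow. If this happens after time $t$ at every site of $\xi^0_t$, the process dies. Hence
\[
\pr(0<|\xi^0_t|<\delta t)\leq p^{-\delta t}\,\pr(t<T<\infty).
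\]
For small $\delta$, both ways of violating (b) are now covered by \eqref{input}.
\end{proof}

We fix these values of $M$ and $\delta$.

\medskip
\noindent\textbf{The two-type contact process.} The same marks drive the two-type
process. A death mark empties its site. An arrow from a particle of type $i$ to a site
$y$ gives $y$ the type $i$, provided that $y$ is empty or lies in $H_i$. Applying these
rules in chronological order, on each of the finite intervals mentioned above, turns a
configuration $\zeta$ at time $s$ into a configuration $\Phi_{s,t}(\zeta)$ at time $t$.
Induction over the marks gives three properties.
\begin{itemize}
\item[(P1)] The site $y$ is occupied at time $t$ if and only if $(x,s)\to(y,t)$ for some
$x$ occupied at time $s$.
\item[(P2)] If $x$ has type $i$ at time $s$ and $(x,s)\to(y,t)$ inside $H_i$, then $y$
has type $i$ at time $t$.
\item[(P3)] $\Phi_{s,t}(\zeta)(y)$ depends on $\zeta$ only through its values on the
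finite set $\{x:(x,s)\to(y,t)\}$.
\end{itemize}
The reflection $x\mapsto1-x$ exchanges the roles of the two types. For a deterministic
$\zeta_0\in\{0,1,2\}^\Z$, write $\zeta_t=\Phi_{0,t}(\zeta_0)$ and
\[
D_i=\{\zeta_m\text{ has a particle of type $i$ in $H_i$ for infinitely many integers }m\}.
\]
Let $\mu_i$ be the upper invariant measure of the classic process, with all particles
given type $i$. These two measures are invariant for the two-type process, and so is
the point mass $\delta_\emptyset$ on the empty configuration.

\begin{theorem}\label{T1}
Started from $\one_{H_1}+2\cdot\one_{H_2}$, the process converges in distribution to an
invariant measure $\nu$. Under $\nu$, each $H_i$ almost surely contains infinitely many
particles of type $i$, and
\begin{equation}\label{tail}
\nu\big(\zeta(y)=1\text{ for some }y\geq N,\text{ or }\zeta(y)=2\text{ for some }y\leq-N\big)
\leq Ce^{-cN},\qquad N\geq1.
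\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For every $\zeta_0\in\{0,1,2\}^\Z$, the law of $\zeta_t$ converges weakly to
\[
\pr(D_1^c\cap D_2^c)\,\delta_\emptyset+\pr(D_1\cap D_2^c)\,\mu_1
+\pr(D_1^c\cap D_2)\,\mu_2+\pr(D_1\cap D_2)\,\nu .
\]
The extremal invariant measures are exactly $\delta_\emptyset,\mu_1,\mu_2$ and $\nu$.
\end{theorem}

\section{A pigeonhole inequality and the contact process on a half-line}\label{S3}

Types play no role in this section. The first lemma turns growth of the process into
connections between prescribed sets.

\begin{lemma}\label{pigeon}
Let $k\geq2$, and let $A_1,\dots,A_k$ and $W$ be finite subsets of $G\subset\Z$. Put
$X_i=\{y:A_i\times\{0\}\to(y,t)\text{ inside }G\}$, and suppose that
$\pr(|X_i\cap W|\leq|W|/k)\leq q$ for every $i$. Then, for some $i<j$,
\[
\pr\big(A_i\times\{0\}\not\to A_j\times\{2t\}\text{ inside }G\big)\leq(kq)^{1/k^2}.
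\]
\end{lemma}

\begin{proof}
Let $p_{ij}$ be the probability on the left. Take independent sets $Y_1,\dots,Y_k$, with
$Y_i$ distributed as $X_i$. Splitting at time $t$ and using duality on $[t,2t]$, we get
$p_{ij}=\pr(Y_i\cap Y_j=\emptyset)$. Now $(Y_1,\dots,Y_k)$ is the state at time $t$ of a
contact process on $k$ disjoint copies of $G$, with a deterministic initial state. By
Harris' inequality \cite[Theorem II.2.14]{L85}, decreasing events in this state are
positively correlated. Therefore
\[
\Big(\min_{i<j}p_{ij}\Big)^{k^2}\leq\prod_{i<j}p_{ij}
\leq\pr(Y_1,\dots,Y_k\text{ are pairwise disjoint})\leq kq.
\]
The last step holds because one of $k$ disjoint sets has at most $|W|/k$ points in $W$.
\end{proof}

We first apply this to translates of one set, to show that a surviving point has a
surviving descendant well to its right.

\begin{lemma}\label{step}
With $a=\delta/10$, for all $t>0$,
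\[
\pr\big((0,0)\to\infty,\text{ but no }x\geq at\text{ satisfies }(0,0)\to(x,t)\to\infty\big)
\leq Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound at time $2t$, for large $t$. Fix an integer
$k>10M/\delta$, and put
\[
s=\frac{\delta t}{8M},\qquad w=\lfloor\delta t/2\rfloor,\qquad I=[-2Mt,2Mt].
\]
For finite nonempty $A$, let $q(A)=\pr(|\xi^A_t\cap I|<\delta t)$. The window
$W=[-2Mt,2Mt+kw]$ contains $I+iw$ for $1\leq i\leq k$, and
$|W|\leq5Mt+k\delta t/2<k\delta t$. So Lemma \ref{pigeon} applies with $G=\Z$,
$A_i=A+iw$ and $q=q(A)$. Translating the resulting pair of sets by $-iw$ gives
\begin{equation}\label{shift}
\pr\big(\xi^A_{2t}\cap[\min A+w,\infty)=\emptyset\big)\leq(kq(A))^{1/k^2}.
\end{equation}
We use this with $A=\xi^0_s$. By the Markov property,
\[
\E\big[q(\xi^0_s);\,\xi^0_s\neq\emptyset\big]
=\pr\big(\xi^0_s\neq\emptyset,\ |\xi^0_{s+t}\cap I|<\delta t\big)\leq Ce^{-ct},
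\]
since the last event is impossible when $(0,0)$ is both $s$-regular and
$(s+t)$-regular. Hence \eqref{shift} and Jensen's inequality give
\begin{equation}\label{edge}
\pr\big(\xi^0_s\neq\emptyset,\ \xi^0_{s+2t}\cap[\min\xi^0_s+w,\infty)=\emptyset\big)
\leq Ce^{-ct}.
\end{equation}

With probability at least $1-Ce^{-ct}$, the event in \eqref{edge} fails, $(0,0)$ is
$s$-regular and $2t$-regular, and all points $(x,2t)$ with $x\in I$ are $s$-regular.
Assume this, and assume $(0,0)\to\infty$. Then some path from $(0,0)$ reaches
$[w-Ms,\infty)$ at time $2t+s$. Its position $x$ at time $2t$ lies in $I$. The
$s$-regularity of $(x,2t)$ gives $(x,2t)\to\infty$ and
$x\geq w-2Ms\geq\delta t/4-1\geq2at$.
\end{proof}

Say that a site $y\geq1$ \emph{escapes} if there is an infinite path $\gamma$ from
$(y,0)$ with $\gamma(u)\geq(y+au)/2$ for all $u\geq0$. Such a path stays inside $H_2$.

\begin{proposition}\label{escape}
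For $y\geq1$, $\pr\big((y,0)\to\infty,\text{ but $y$ does not escape}\big)\leq Ce^{-cy}$.
Almost surely, some site escapes.
\end{proposition}

\begin{proof}
Define $s_0=0$, $\ell_j=(y+as_j)/(4M)$ and $s_{j+1}=s_j+\ell_j$, so that
$\ell_j=\frac{y}{4M}(1+\frac{a}{4M})^j$. For every $j\geq0$ and $x\in[y,y+Ms_j]$, require
that $(x,s_j)$ be $\ell_j$-regular, and that the event of Lemma \ref{step}, translated
to $(x,s_j)$ and with $t=\ell_j$, not occur. Since $s_j\leq4M\ell_j/a$, the probability
that some requirement fails is at most
\[
\sum_{j\geq0}(Ms_j+1)\,Ce^{-c\ell_j}\leq Ce^{-cy}.
\]
Suppose that all of them hold and that $(y,0)\to\infty$. Starting from $x_0=y$, we find
inductively sites $x_j\in[y+as_j,y+Ms_j]$ with $(x_{j-1},s_{j-1})\to(x_j,s_j)\to\infty$.
Let $\gamma$ be the concatenation of these connections. For $u\in[s_j,s_{j+1}]$,
regularity gives
\[
\gamma(u)\geq y+as_j-M\ell_j\geq y+au-2M\ell_j\geq(y+au)/2 .
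\]
This proves the bound. By the ergodic theorem, $(y,0)\to\infty$ for infinitely many
$y\geq1$. By the Borel--Cantelli lemma, all but finitely many of these sites escape.
\end{proof}

A second application of Lemma \ref{pigeon} connects a long interval to itself.

\begin{proposition}\label{return}
As $n\to\infty$,
\[
\varepsilon_n:=\limsup_{t\to\infty}
\pr\big([1,n]\times\{0\}\not\to[1,n]\times\{t\}\text{ inside }H_2\big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Let $S_n$ be the event that some site of $[1,n]$ escapes, so that $\pr(S_n)\to1$. Fix
$n$, and put $s=at/(4M)\leq t/2$ and $W=[1,n+Mt]$. With probability tending to $1$ as
$t\to\infty$, all points of $[1,n]\times\{0\}$ are $t$-regular and all points of
$W\times\{t-s\}$ are $s$-regular. Suppose that this holds, together with $S_n$.

At time $t-s$ the escaping path is at a site $x\in W$ with $x>at/4=Ms$. By regularity,
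$(x,t-s)$ is connected inside $H_2$ to at least $\delta s$ sites at time $t$, all of
them in $W$. Fix an integer $k>4M^2/(a\delta)$, not depending on $n$. Then
$\delta s>|W|/k$ for large $t$. Lemma \ref{pigeon}, with $G=H_2$, all $A_i=[1,n]$ and
$q=\pr(S_n^c)+o(1)$, yields $\varepsilon_n\leq(k\,\pr(S_n^c))^{1/k^2}$.
\end{proof}

\begin{lemma}\label{seed}
For each $n\geq1$ there is $\beta_n>0$ such that the following holds for every $x\in\Z$.
With probability at least $\beta_n$, there is an integer $m$ such that $(x,0)$ is
connected to every point of $[1,n]\times\{m\}$, by paths inside $H_2$ if $x\in H_2$.
\end{lemma}

\begin{proof}
By Proposition \ref{escape}, translation invariance and reflection, $(x,0)$ starts a
path tending to $+\infty$ with a positive probability that does not depend on $x$, and
likewise for $-\infty$. If $x\leq0$, a path of the first kind visits $[1,R]$. If
$x\geq1$, a path of the second kind visits $[1,R]$ before leaving $H_2$. Stop the
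process started from $x$, restricted to $H_2$ if $x\geq1$, when it first meets $[1,R]$.
From any site of $[1,R]$, the process restricted to $H_2$ has positive probability of
covering $[1,n]$ throughout the time interval $[1,2]$. The strong Markov property
completes the proof.
\end{proof}

\section{Convergence results}\label{S4}

We first build a stationary two-type process, and then couple an arbitrary process to it.

\subsection{Existence of the invariant measure $\nu$}\label{S41}

Consider the stationary sets
\[
U_t=\{y:-\infty\to(y,t)\},\qquad
V_t=\bigcup_{i=1,2}\{y\in H_i:-\infty\to(y,t)\text{ inside }H_i\}.
\]
We have $V_t\subset U_t$, and $i\cdot\one_{U_t}$ has law $\mu_i$. Proposition
\ref{escape}, duality and reflection give
\begin{equation}\label{defect}
\pr\big(U_0\setminus V_0\not\subset(-N,N)\big)\leq Ce^{-cN}.
\end{equation}
Call $t$ a \emph{cut time} if $U_t=V_t$.

\begin{lemma}\label{cut}
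Almost surely, infinitely many negative integers are cut times.
\end{lemma}

\begin{proof}
By \eqref{defect}, we may fix $N\geq R$ such that $U_0\setminus V_0\subset[-N,N]$ with
positive probability. Independently of this, and with positive probability, every site
of $[-N,N]$ has a death mark and sends no arrow during $(0,1]$. Suppose that both events
occur, and consider a path from $U_0\times\{0\}$ to time $1$. It cannot start in
$[-N,N]$, so it starts in $V_0$. It cannot change half-line, because the arrow used
would start in $[-N,N]$. So it ends in $V_1$. Thus $\pr(U_1=V_1)>0$, and the lemma
follows from the ergodicity of the unit time shift.
\end{proof}

Say that a configuration $\zeta$ is \emph{admissible at $(y,t)$} if
\[
y\notin U_t\ \Longrightarrow\ \zeta(y)=0,\qquad\quad
y\in V_t\cap H_i\ \Longrightarrow\ \zeta(y)=i\quad(i=1,2).
\]
It is \emph{admissible at time $t$} if this holds for all $y$. By (P1) and (P2),
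$\Phi_{s,t}$ maps configurations admissible at time $s$ to configurations admissible at
time $t$. The configuration
\[
\kappa_t=\one_{U_t\cap H_1}+2\cdot\one_{U_t\cap H_2}
\]
is admissible at time $t$. The point of the definition is that
\begin{equation}\label{forced}
\text{if $t$ is a cut time and $\zeta$ is admissible at $(y,t)$, then }\zeta(y)=\kappa_t(y).
\end{equation}

\begin{proposition}\label{stationary}
The limit $\zeta^*_t=\lim_{r\to-\infty}\Phi_{r,t}(\kappa_r)$ exists almost surely. It is
admissible at time $t$, and $\zeta^*_t=\Phi_{s,t}(\zeta^*_s)$ for $s\leq t$. Its law
$\nu$ does not depend on $t$, is invariant, and has the properties listed in the second
sentence of Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Take a cut time $u\leq t$. For every $r\leq u$, \eqref{forced} gives
$\Phi_{r,u}(\kappa_r)=\kappa_u$, and hence $\Phi_{r,t}(\kappa_r)=\Phi_{u,t}(\kappa_u)$.
So the limit is attained, and it inherits admissibility and the flow identity. The
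definition commutes with time shifts, so $\zeta^*$ is stationary. Since $\zeta^*_0$ is
independent of the marks after time $0$, its law is invariant.

By the ergodic theorem, $U_0$ meets each $H_i$ in an infinite set. By \eqref{defect}, so
does $V_0$, and these sites have type $i$. A particle in $H_i$ of the other type must
lie in $U_0\setminus V_0$, so \eqref{defect} also gives \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

In the next two statements the initial configuration $\zeta_0$ is arbitrary.

\begin{lemma}\label{fill}
For $i=1,2$ and $y\in\Z$, the following probabilities tend to $0$ as $t\to\infty$:
\begin{itemize}
\item[(i)] $\pr(y\notin U_t,\ \zeta_t(y)\neq0)$;
\item[(ii)] $\pr(D_i,\ y\in V_t\cap H_i,\ \zeta_t(y)\neq i)$;
\item[(iii)] $\pr(D_i,\ y\in U_t,\ \zeta_t(y)=0)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P1) and duality, the probability in (i) is at most $\pr(t<T<\infty)$.

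For (ii), we may take $i=2$ and $y\in H_2$. Fix $n$. Let $\sigma$ be the least integer
$j\geq0$ such that $\zeta_j\equiv2$ on $[1,n]$. By Lemma \ref{seed}, (P2) and (L),
$\sigma<\infty$ almost surely on $D_2$. Let $\tau$ be the least integer $l\geq0$ such
that every point of $[1,n]\times\{t-l\}$ is connected to $(y,t)$ inside $H_2$. Lemma
\ref{seed} and (L), in reversed time, show that $\tau<\infty$ almost surely on
$\{y\in V_t\}$.

Let $j,l\leq L$ and $t>2L$. The three events
\[
\{\sigma=j\},\qquad
B_{j,l}=\big\{[1,n]\times\{j\}\to[1,n]\times\{t-l\}\text{ inside }H_2\big\},\qquad
\{\tau=l\}
\]
depend on disjoint time intervals, so they are independent. By (P2), together they force
$\zeta_t(y)=2$. Summing over $j$ and $l$, we bound the probability in (ii) by
\[
\pr(D_2,\ \sigma>L)+\pr(y\in V_t,\ \tau>L)+\max_{j,l\leq L}\pr(B_{j,l}^c).
\]
The first two terms do not depend on $t$, and vanish as $L\to\infty$. The third has upper
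limit at most $\varepsilon_n$ as $t\to\infty$. Let $t$, $L$ and $n$ tend to infinity in
this order, and use Proposition \ref{return}.

For (iii), again with $i=2$, omit ``inside $H_2$'' from the definition of $\tau$. Since
Lemma \ref{seed} covers all $x\in\Z$, now $\tau<\infty$ almost surely on $\{y\in U_t\}$.
By (P1), the three events force $\zeta_t(y)\neq0$. The same bound follows, with $U_t$ in
place of $V_t$.
\end{proof}

\begin{proposition}\label{couple}
For every $y\in\Z$, $\pr\big(D_1\cap D_2,\ \zeta_t(y)\neq\zeta^*_t(y)\big)\to0$ as
$t\to\infty$.
\end{proposition}

\begin{proof}
By parts (i) and (ii) of Lemma \ref{fill}, for each fixed $x$,
\begin{equation}\label{adm}
\pr\big(D_1\cap D_2,\ \zeta_t\text{ is not admissible at }(x,t)\big)\to0.
\end{equation}
Fix an integer $m\geq0$. Suppose that $t-m\geq0$ is a cut time and that
$\zeta_t(y)\neq\zeta^*_t(y)$. By (P3), $\zeta_{t-m}$ and $\zeta^*_{t-m}$ differ at some
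site $x$ of the set $\{x:(x,t-m)\to(y,t)\}$. By \eqref{forced}, $\zeta_{t-m}$ is not
admissible at $(x,t-m)$. The set in question is finite, and its law does not depend on
$t$. Hence \eqref{adm} implies
\[
\pr\big(D_1\cap D_2,\ t-m\text{ is a cut time},\ \zeta_t(y)\neq\zeta^*_t(y)\big)\to0 .
\]
Finally, the probability that none of $t,t-1,\dots,t-L$ is a cut time does not depend on
$t$, and tends to $0$ as $L\to\infty$ by Lemma \ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\zeta_0=\one_{H_1}+2\cdot\one_{H_2}$. For every $m$, each $H_i$ almost surely contains
a site with no death mark in $[0,m]$, and this site keeps type $i$. Thus
$\pr(D_1\cap D_2)=1$, and the theorem follows from Propositions \ref{stationary} and
\ref{couple}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

It remains to see that a type which stops visiting its own half-line disappears locally.

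\begin{lemma}\label{vanish}
For $i=1,2$ and $y\in\Z$, $\pr(D_i^c,\ \zeta_t(y)=i)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $i=2$. We define an event $B_t$ that depends on the marks in $(t,t+2]$. If $y\geq1$,
it says that $y$ has no death mark. If $y\leq0$, it says that before time $t+1$ there
occur, in this order, death marks at $y+1,\dots,1$ and arrows $y\to y+1,\dots,0\to1$,
and that during $(t,t+2]$ there is no other death mark in $[y,1]$ and no other arrow into
$[y,1]$. In both cases $\pr(B_t)$ is positive and does not depend on $t$. On
$B_t\cap\{\zeta_t(y)=2\}$, type $2$ is present in $H_2$ throughout $[t+1,t+2]$.

Let $\Gamma_m$ be the event that type $2$ is present in $H_2$ at some integer time
$\geq m$. By (L), $\pr(\Gamma_m^c,\ \zeta_t(y)=2)\to0$ for each $m$. Since $\Gamma_m^c$
increases to $D_2^c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
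Pair the four cases with four stationary processes:
\[
\begin{array}{c|cccc}
\Gamma&D_1^c\cap D_2^c&D_1\cap D_2^c&D_1^c\cap D_2&D_1\cap D_2\\ \hline
Z_t&0&\one_{U_t}&2\cdot\one_{U_t}&\zeta^*_t\\
\text{law of }Z_t&\delta_\emptyset&\mu_1&\mu_2&\nu
\end{array}
\]
In each case, $\pr(\Gamma,\ \zeta_t(y)\neq Z_t(y))\to0$ for every $y$. In the first this
is Lemma \ref{vanish}. In the second and third it follows from Lemma \ref{vanish} and
parts (i) and (iii) of Lemma \ref{fill}. In the fourth it is Proposition \ref{couple}.

The time shift of the Harris construction is mixing, because every event can be
approximated by one that depends on a bounded time interval. Each $Z_t$ is the time shift
of $Z_0$. So for any set of configurations $F$ that depends on finitely many sites,
\[
\pr(\Gamma,\ \zeta_t\in F)=\pr(\Gamma,\ Z_t\in F)+o(1)\longrightarrow\pr(\Gamma)\,\pr(Z_0\in F).
\]
Adding the four cases proves the convergence.

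Integrating this limit over $\zeta_0$ with respect to an invariant measure shows that the
measure is a convex combination of $\delta_\emptyset,\mu_1,\mu_2$ and $\nu$. These four
invariant measures are mutually singular, since they are distinguished by the set of types
present. They are therefore exactly the extremal ones.
\end{proof}

\end{document}
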